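# The star problem for trace monoids is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The star problem asks whether the Kleene star of a given recognizable trace language is recognizable. It goes back to Ochmański's work in the 1980s. We prove that it is undecidable, already for finite subsets of $\{a,b\}^*\times\{c,d\}^*$ with only two non-connected elements, both fixed in advance. The finite power problem is undecidable in the same monoid. With a theorem of Richomme, this determines exactly the trace monoids in which the two problems are decidable. By a theorem of Kirsten and Richomme, the number two is optimal.

## 1. Introduction

Let $(\Sigma,I)$ be a finite simple graph. The *trace monoid* $\mathbb M(\Sigma,I)$ is the quotient of $\Sigma^*$ in which adjacent letters commute. A set of traces is *recognizable* if the words representing its elements form a regular language. A trace is *connected* if its letters induce a connected subgraph of the complement of $(\Sigma,I)$.

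We study two problems whose input is a recognizable set $T$.

- **Star problem.** Is $T^*$ recognizable?
- **Finite power problem.** Is $T^*=T^0\cup T^1\cup\dots\cup T^k$ for some $k$?

When the graph is a 4-cycle, the monoid is $C_4=\{a,b\}^*\times\{c,d\}^*$. Its non-connected elements are the pairs with both components nonempty.

### Previous results

The star of a recognizable set of connected traces is recognizable (Ochmański [17], Métivier [13], Clerbout and Latteux [4]). In free monoids, the finite power problem is decidable (Simon [21], Hashiguchi [8]). The main results on the general problems [17, 18] are the following.

- The star problem is decidable when commutation is transitive (Sakarovitch [20]), and in $A^*\times\{b\}^*$ (Gastin, Ochmański, Petit and Rozoy [6]). Métivier and Richomme [14] decided it for certain classes of finite sets.
- **Both problems are decidable if $(\Sigma,I)$ has no induced 4-cycle** (Richomme [19]; see also [12]).
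- **Both problems are decidable for recognizable sets with at most one non-connected trace** (Kirsten and Richomme [12]). The same paper shows that, in each trace monoid, one problem is decidable if and only if the other is.
- Kirsten [10] reduced the problems to direct products of free monoids of rank two.
- Kirsten and Marcinkowski [11] proved undecidability for the more general question whether $R\cap T^*$ is recognizable, where a second recognizable set $R$ is part of the input.

Morin [16] related the star problem to iteration of regular languages of message sequence charts. To our knowledge, both problems have remained open in every trace monoid whose graph has an induced 4-cycle.

### New results

**Theorem 1.** For finite sets $V_1\subseteq\{a,b\}^+$ and $V_2\subseteq\{c,d\}^+$, consider the subsets of $C_4$
$$T=(V_1\times\{\varepsilon\})\cup(\{\varepsilon\}\times V_2)\cup\{(a,c),(ba,dc)\},$$
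$$\widehat T=(V_1^*\times\{\varepsilon\})\cup(\{\varepsilon\}\times V_2^*)\cup\{(a,c),(ba,dc)\}.$$
Given $V_1$ and $V_2$, it is undecidable whether $T^*$ is recognizable, and it is undecidable whether $\widehat T$ has the finite power property. Both questions are $\Sigma^0_1$-complete.

**Corollary 2.** For a trace monoid $\mathbb M(\Sigma,I)$, the following are equivalent:

1. $(\Sigma,I)$ has no induced 4-cycle;
2. the star problem is decidable;
3. the star problem for finite sets is decidable;
4. the finite power problem is decidable.

### Method

We start from an idea of Miao, Komenda, Masopust and Ji [15], who proved that observation consistency in supervisory control is undecidable. They express membership of a pair in a rational relation by saying that two sets of binary observations intersect. The common observation is a block code of an accepting run. They pad the instance so that the sets intersect for all irrelevant pairs, and then reduce from universality of rational relations.

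Membership in $T^*$ has the same form. The two non-connected generators act as two bits, and $(u,v)\in T^*$ exactly when $u$ and $v$ can be parsed so as to produce the same bit string.

Two changes are needed. First, a submonoid has no control state, so padding can be used in the middle of any product. We design finitely many generators for which this does no harm. Second, we replace universality by an eventual form of it, called unavoidability. Its undecidability is a form of the linear sampling theorem of Aanderaa and Lewis [1].

## 2. Two propositions

We use Mezei's theorem [3]: a subset of $A^*\times B^*$ is recognizable if and only if it is a finite union of Cartesian products of regular languages. In particular, products of recognizable subsets are recognizable.

We identify a word over $\Gamma\times\Gamma$ with a pair of words of equal length. Let $F\subseteq(\Gamma\times\Gamma)^+$. A pair $(x,y)$ of finite or infinite words *meets* $F$ if $(f,g)\in F$ for some factor $f$ of $x$ and some factor $g$ of $y$. The two factors may occur at unrelated positions. Otherwise $(x,y)$ *avoids* $F$.

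The set $F$ is *unavoidable* if, for some $N\ge1$, every pair in $\Gamma^N\times\Gamma^N$ meets $F$. Otherwise it is *avoidable*. In that case, by compactness, some pair of bi-infinite words avoids $F$.

The following reduction is the main new step.

**Proposition 3.** From an automaton for a regular set $F\subseteq(\Gamma\times\Gamma)^+$, one can compute an alphabet $A\supseteq\{0,1\}$ and finite sets $U_1,U_2\subseteq A^+$ such that
$$T_F=(U_1\times\{\varepsilon\})\cup(\{\varepsilon\}\times U_2)\cup\{(0,0),(1,1)\}$$
has the following properties.

1. If $F$ is avoidable, then $T_F^*$ is not a finite union of Cartesian products.
2. If $F$ is unavoidable, there is $K$ such that every element of $T_F^*$ has a factorization over $T_F$ with at most $K$ factors from $\{(0,0),(1,1)\}$.

A *tile system* is a finite set $\Theta$ with relations $R_\to,R_\uparrow\subseteq\Theta^2$. A *tiling* is a map $\tau:\mathbb N^2\to\Theta$ such that, for all $m,n\ge 0$,
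$$(\tau(m,n),\tau(m+1,n))\in R_\to,\qquad(\tau(m,n),\tau(m,n+1))\in R_\uparrow .$$
By compactness, a tiling exists if and only if arbitrarily large squares can be tiled. By Berger's theorem [2], nonexistence of a tiling is $\Sigma^0_1$-complete.

**Proposition 4** (after Aanderaa and Lewis). From a tile system one can compute an alphabet $\Gamma$ and a regular set $F\subseteq(\Gamma\times\Gamma)^+$ that is avoidable if and only if a tiling exists.

Section 3 proves Proposition 3, Section 4 proves Proposition 4, and Section 5 combines them.

## 3. Proof of Proposition 3

Throughout this section, $s\in\{1,2\}$.

### 3.1 Two graphs that emit messages

Take a nondeterministic automaton for $F$ without $\varepsilon$-transitions, with a single initial state that no transition enters. Let $\Delta$ be its set of transitions, and write $(\gamma_1(\delta),\gamma_2(\delta))$ for the label of $\delta\in\Delta$. A transition is *initial* if it leaves the initial state, and *final* if it enters an accepting state. We say that $\delta$ *follows* $\delta'$ if it starts where $\delta'$ ends.

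Put
$$Q=\Delta\sqcup\{\mathsf{in},\mathsf{out},\mathsf{tick},\mathsf{esc}_1,\mathsf{esc}_2\}.$$
The *exit nodes* are the final transitions together with $\mathsf{esc}_1$ and $\mathsf{esc}_2$. The directed graph $G_s$ has node set $Q$ and the following $\Gamma$-labelled edges.

**(E1)** With every label in $\Gamma$:

- $q\to\mathsf{in}$ and $\mathsf{out}\to q$, for every $q\in Q$;
- $q\to\mathsf{out}$, for every exit node $q$;
- $\mathsf{tick}\to\mathsf{tick}$ and $\mathsf{in}\to\mathsf{esc}_s$.

**(E2)** With label $\gamma_s(\delta)$, for $\delta\in\Delta$:

- $\mathsf{in}\to\delta$, if $\delta$ is initial;
- $\delta'\to\delta$, if $\delta$ follows $\delta'$.

Let $\ell=|Q|-1$. Define a morphism $e:Q^*\to\{0,1\}^*$ by setting $e(\mathsf{in})=e(\mathsf{out})=\varepsilon$ and assigning to the other $\ell-1$ nodes the distinct *codewords* $1^j0^{\ell-j}$, $1\le j<\ell$. The *message* of a path $q_0\to\dots\to q_n$, where $n\ge1$, is $e(q_1\cdots q_{n-1})$.

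**Lemma 5.** Let $z_1,z_2\in\Gamma^+$, and suppose that $(z_1,z_2)$ avoids $F$. Suppose that each $G_s$ has a path from $\mathsf{tick}$ to $\mathsf{tick}$ labelled $z_s$, and that the two paths have the same message. Then $|z_1|=|z_2|$.

*Proof.* The codewords are distinct and have equal length. So the two paths have the same sequence $\sigma$ of interior nodes, once $\mathsf{in}$ and $\mathsf{out}$ are deleted.

Suppose that $\sigma$ contains an exit node, and consider the first such occurrence. Neither path visits $\mathsf{out}$ before it, because a first visit to $\mathsf{out}$ comes from an exit node. The occurrence is not $\mathsf{esc}_s$, since in $G_{3-s}$ that node can be entered only from $\mathsf{out}$. Hence it is a final transition.

Walk backwards from this occurrence in either path. Each non-initial transition is entered from a transition that it follows. Since the path starts at $\mathsf{tick}$, we eventually reach an initial transition. So the path contains, as consecutive nodes, an accepting run $\delta_1\cdots\delta_k$ that ends at the chosen occurrence and in which only $\delta_1$ is initial.

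This run is determined by $\sigma$, so it is the same in both paths. The edges entering its nodes are of type (E2). Thus $z_s$ has the factor $\gamma_s(\delta_1)\cdots\gamma_s(\delta_k)$, and $(z_1,z_2)$ meets $F$, a contradiction.

So $\sigma$ contains no exit node, and neither path visits $\mathsf{out}$. The only other predecessor of $\mathsf{tick}$ is $\mathsf{tick}$ itself. Hence both paths stay at $\mathsf{tick}$, and $|z_1|=|\sigma|+1=|z_2|$. ∎

**Lemma 6.**

(a) If $|z|\ge4$, then between any two nodes $G_s$ has a path with label $z$ and message $e(\mathsf{esc}_s)$.

(b) Suppose that every pair in $\Gamma^N\times\Gamma^N$ meets $F$, and let $|z_1|,|z_2|\ge N+3$. Then there is a word $\mu$ with $|\mu|\le N\ell$ such that, for each $s$ and between any two nodes, $G_s$ has a path with label $z_s$ and message $\mu$.

*Proof.* (a) Use $q\to\mathsf{in}\to\mathsf{esc}_s\to\mathsf{out}\to q'$, looping at $\mathsf{out}$ as often as needed.

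(b) Apply the hypothesis to positions $2,\dots,N+1$ of the two words. This gives an accepting run $\delta_1\cdots\delta_k$ with $k\le N$ such that $\gamma_s(\delta_1)\cdots\gamma_s(\delta_k)$ occurs in $z_s$, with at least one letter before it and at least two after it. Use
$$q\to\mathsf{in}\to\delta_1\to\dots\to\delta_k\to\mathsf{out}\to q',$$
looping at $\mathsf{in}$ and $\mathsf{out}$ as needed. The message is $\mu=e(\delta_1\cdots\delta_k)$. ∎

### 3.2 The generators

We use the standard device of storing a state as a cut position inside a fixed block. Let $A$ be the disjoint union of $\Gamma$, the *bits* $0,1$, a letter $\#$, and an opening bracket $[_q$ and a closing bracket $]_q$ for each $q\in Q$. Fix an order on $Q$ and put
$$W=\#\prod_{q\in Q}\big(\,[_q\;e(q)\;]_q\,\big),\qquad h=|W|+1 .$$
For each $q$, write $W=P_q\,e(q)\,S_q$, where $P_q$ ends with $[_q$ and $S_q$ begins with $]_q$.

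A word is *well-formed* if it is a factor of a word in $(\Gamma W)^*$, and *broken* otherwise. A word with a broken factor is broken. For $z=z(1)\cdots z(n)\in\Gamma^+$, define the well-formed word
$$\langle q,z,q'\rangle=S_q\;z(1)\,W\,z(2)\,W\cdots W\,z(n)\;P_{q'} .$$

Let $U_s$ consist of:

- the *edge words* $\langle q,\gamma,q'\rangle$, for all edges $q\to q'$ of $G_s$ with label $\gamma$;
- all words of length at most $3h$ that are broken, or begin with $\#$, or end with $\#$.

These sets are finite and computable.

An *$s$-parse* of $w\in A^*$ is a factorization of $w$ into words of $U_s$ and single bits. Its *message* is the sequence of its single-bit factors. Let $O_s(w)$ be the set of messages of $s$-parses of $w$. From the definition of $T_F$,
$$(w_1,w_2)\in T_F^*\iff O_1(w_1)\cap O_2(w_2)\neq\varnothing. \tag{1}$$
We call the elements of this intersection the *common messages* of $w_1$ and $w_2$. A common message of length $k$ corresponds to a factorization with $k$ factors from $\{(0,0),(1,1)\}$.

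**Lemma 7.** Every broken word belongs to $U_s^*$.

*Proof.* Identify all letters of $\Gamma$ with one symbol. The well-formed words then become the factors of one bi-infinite word of period $h$. If all factors of $w$ of length at most $h+1$ are well-formed, then $w$ begins like a factor of that periodic word and continues with period $h$, so $w$ is well-formed. Hence every broken word has a broken factor of length at most $h+1$.

We now induct on the length of a broken word $w$. If $|w|\le3h$, then $w\in U_s$. Otherwise write $w=w'fw''$ with $f$ broken and $|f|\le h+1$. One of $w',w''$ has length at least $h$.

Suppose that $|w'|\ge h$. The prefix of $w'$ of length $h$ is either broken or contains $\#$. In both cases $w'$ has a nonempty prefix in $U_s$. Removing it from $w$ leaves a shorter word that still contains $f$, and induction applies. The case $|w''|\ge h$ is symmetric, using a suffix that is broken or begins with $\#$. ∎

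**Lemma 8.**

(a) Let $w$ be well-formed, and suppose that it neither begins nor ends with $\#$. Then every factor in an $s$-parse of $w$ is a bit or an edge word.

(b) $O_s(\langle q,z,q'\rangle)$ is the set of messages of the paths from $q$ to $q'$ in $G_s$ labelled $z$.

(c) Let $\beta u\beta'$ be well-formed, where $\beta,\beta'$ are bits and $u\in U_s^*$. Then $u$ is a product of edge words, and $u\ne\varepsilon$ if and only if $\beta\beta'=01$.

*Proof.* (a) No factor of the parse is broken. Note that edge words begin with a closing bracket and end with an opening bracket.

Suppose that some factor ends with $\#$, and take the last one. Since $w$ does not end with $\#$, there is a next factor, and it begins with an opening bracket. That factor is not a bit or an edge word, and it does not begin with $\#$. So it ends with $\#$, a contradiction.

Suppose that some factor begins with $\#$, and take the first one. There is a preceding factor, and it ends with a letter of $\Gamma$. That factor is not a bit or an edge word, and it does not end with $\#$. So it begins with $\#$, a contradiction.

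(b) Let $n=|z|$. A path $q=q_0\to\dots\to q_n=q'$ labelled $z$ gives the parse
$$\langle q_0,z(1),q_1\rangle\;e(q_1)\;\langle q_1,z(2),q_2\rangle\cdots e(q_{n-1})\;\langle q_{n-1},z(n),q_n\rangle,$$
with each displayed $e(q_i)$ split into bits.

Conversely, by (a), a parse consists of bits and edge words. Each edge word contains exactly one letter of $\Gamma$, so the edge words are $\langle p_i,z(i),p_i'\rangle$ for $1\le i\le n$. There are bit strings $\beta_0,\dots,\beta_n$ with
$$S_q=\beta_0S_{p_1},\qquad W=P_{p_i'}\,\beta_i\,S_{p_{i+1}}\quad(1\le i<n),\qquad P_{q'}=P_{p_n'}\beta_n .$$
Comparing brackets gives $\beta_0=\beta_n=\varepsilon$, $p_1=q$ and $p_n'=q'$. For $1\le i<n$ it gives $p_{i+1}=p_i'$ and $\beta_i=e(p_i')$. So the parse comes from a path.

(c) The first assertion follows from (a). If $u\neq\varepsilon$, then $\beta$ precedes a closing bracket and $\beta'$ follows an opening bracket. Every codeword ends with $0$ and begins with $1$, so $\beta\beta'=01$. If $u=\varepsilon$, then $\beta\beta'$ is a factor of a codeword, so it is not $01$. ∎

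### 3.3 The avoidable case

Let $(x,y)$ be a pair of right-infinite words avoiding $F$. For $n\ge1$ put
$$X_n=\langle\mathsf{tick},x(1)\cdots x(n),\mathsf{tick}\rangle,\qquad Y_n=\langle\mathsf{tick},y(1)\cdots y(n),\mathsf{tick}\rangle .$$
By (1) and Lemma 8(b), the paths that stay at $\mathsf{tick}$ show that $(X_n,Y_n)\in T_F^*$. Together with Lemma 5, the same two facts show that $(X_n,Y_m)\notin T_F^*$ for $n\neq m$.

Thus a Cartesian product contained in $T_F^*$ contains at most one of the infinitely many pairs $(X_n,Y_n)$. This proves part 1.

### 3.4 The unavoidable case

Suppose that every pair in $\Gamma^N\times\Gamma^N$ meets $F$. Put
$$L=(N+3)\ell,\qquad L'=(\ell+2)(L+\ell+2).$$
Let $(w_1,w_2)\in T_F^*$, and let $\mu_1\cdots\mu_k$ be a shortest common message, where the $\mu_i$ are bits. We prove that $k\le L'+2$.

Write
$$w_s=u_{s,0}\,\mu_1\,u_{s,1}\cdots\mu_k\,u_{s,k},\qquad u_{s,i}\in U_s^* .$$
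For $1\le i\le j\le k-1$ put
$$w_s[i,j]=u_{s,i}\,\mu_{i+1}\,u_{s,i+1}\cdots\mu_j\,u_{s,j}.$$
These factors can be reparsed without changing the rest of either parse. So minimality of $k$ gives:

**(M)** The words $w_1[i,j]$ and $w_2[i,j]$ have no common message shorter than $j-i$.

Call an index $t\in[1,k-1]$ a *boundary* if $\mu_t\mu_{t+1}=01$. Call an interval $[i,j]\subseteq[1,k-1]$ *$s$-clean* if $\mu_i\,w_s[i,j]\,\mu_{j+1}$ is well-formed. Subintervals of an $s$-clean interval are $s$-clean. We need three facts.

**(A)** *In an $s$-clean interval, any $\ell$ consecutive indices include a boundary.*

Otherwise, by Lemma 8(c), $\ell$ consecutive words $u_{s,t}$ are empty. This gives $\ell+1$ adjacent bits in a well-formed word, which is impossible.

**(B)** *If $[i,j]$ is $s$-clean and $i,j$ are boundaries, then $w_s[i,j]=\langle q,z,q'\rangle$ for some $q,z,q'$, and $|z|$ is at least the number of boundaries in $[i,j]$.*

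By Lemma 8(c), $u_{s,t}$ is a nonempty product of edge words for every boundary $t\in[i,j]$. So the well-formed word $w_s[i,j]$ begins with a closing bracket, ends with an opening bracket, and contains a letter of $\Gamma$ for each boundary.

**(C)** *If $i+2\le j$ and $[i+1,j-1]$ is not $s$-clean, then $w_s[i,j]\in U_s^*$.*

Indeed, $w_s[i,j]$ then has a broken factor, and Lemma 7 applies.

**Step 1. No interval of $L$ indices is both 1-clean and 2-clean.**

By (A), such an interval has at least $N+3$ boundaries. Its first boundary $i$ and last boundary $j$ satisfy
$$j-i\ge L-1-2(\ell-1)>N\ell .$$
By (B), Lemma 6(b) and Lemma 8(b), the words $w_1[i,j]$ and $w_2[i,j]$ have a common message of length at most $N\ell$. This contradicts (M).

**Step 2. No interval of $L'$ indices is $s$-clean, for either $s$.**

Suppose that one is, and let $s'=3-s$. Divide it into $\ell+2$ consecutive blocks of $L+\ell+2$ indices each. By (A), the first $\ell+1$ indices of each block include a boundary $t$ and its successor $t+1$. Here $\mu_t=0$ and $\mu_{t+1}=1$. So we can choose indices $t_0<t_1<\dots<t_{\ell+1}$, one among the first $\ell+1$ indices of each block, such that

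- $t_0$ and $t_{\ell+1}$ are boundaries;
- $\mu_{t_1}\cdots\mu_{t_\ell}=e(\mathsf{esc}_s)$.

Consecutive chosen indices differ by at least $L+2$. Consider the factorization
$$w_{s'}[t_0,t_{\ell+1}]=w_{s'}[t_0,t_1-1]\;\mu_{t_1}\;w_{s'}[t_1,t_2-1]\;\mu_{t_2}\cdots\mu_{t_\ell}\;w_{s'}[t_\ell,t_{\ell+1}].$$
For each factor $w_{s'}[i,j]$ on the right, the interval $[i+1,j-1]$ is $s$-clean and has at least $L$ indices. By Step 1 it is not $s'$-clean, so by (C) the factor lies in $U_{s'}^*$. Hence
$$e(\mathsf{esc}_s)\in O_{s'}(w_{s'}[t_0,t_{\ell+1}]).$$

The interval $[t_0,t_{\ell+1}]$ has more than $L\ge4\ell$ indices, and therefore at least four boundaries. By (B), Lemma 6(a) and Lemma 8(b),
$$e(\mathsf{esc}_s)\in O_s(w_s[t_0,t_{\ell+1}]).$$
This common message has length $\ell<t_{\ell+1}-t_0$, contradicting (M).

**Step 3. We have $k\le L'+2$.**

Suppose that $k\ge L'+3$. By Step 2, the interval $[2,L'+1]$ is neither 1-clean nor 2-clean. By (C), the empty word is a common message of $w_1[1,L'+2]$ and $w_2[1,L'+2]$. This contradicts (M).

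So part 2 holds with $K=L'+2$, and Proposition 3 is proved. ∎

## 4. Proof of Proposition 4

We claim no novelty for this proposition. Comparing two sequences at all relative shifts, and enforcing a structure governed by two bases, is the method of Aanderaa and Lewis [1]; see the exposition by Jeandel and Vanier [9]. Greenfeld and Tao [7] also index tiles by two $p$-adic valuations. We give a complete proof of the exact form we need.

### 4.1 Comparing shifted digit sequences

Let $p\in\{5,7\}$, and let $D_p$ be the set of nonzero residues modulo $p$. For an integer $i\neq0$, let $\nu_p(i)$ be its $p$-adic valuation, and let $\lambda_p(i)\in D_p$ be the residue of $i/p^{\nu_p(i)}$.

A word $z$ over $D_p$, indexed by an interval of integers, is *admissible* if there is an integer $\alpha$ such that $z(\alpha+j)\equiv j\pmod p$ whenever $p\nmid j$ and $\alpha+j$ is in the interval. Only $\alpha\bmod p$ matters. Hence a bi-infinite word is admissible if all its finite factors are.

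For a finite word $w$ over $D_p\times D_p$ we make the following definitions.

- The word $w$ is *calibrated* if it contains all three letters $(-1,1)$, $(1,3)$, $(2,4)$.
- A *gate* is an occurrence of a factor $(-1,1)\,v\,(1,3)$ in which $v$ contains neither $(-1,1)$ nor $(1,3)$. Distinct gates are disjoint.
- The *value* of this gate is the first component of the first letter of $v$ whose components differ. If there is no such letter, the value is $2$.
- The *readout* of $w$ is the sequence of its gate values, from left to right.
- A position is *low* if it carries $(1,3)$.
- A position is *high* if it carries $(1,2)$ and lies in a gate, and the next gate exists and has value $2$.

**Lemma 9.** Let $r\ne0$ be an integer and $m=\nu_p(r)$. Let $J$ be a finite interval of integers, and let $w=(f(i),g(i))_{i\in J}$ be a word over $D_p\times D_p$ such that
$$f(i)=\lambda_p(i)\ \text{ if }p^{m+1}\nmid i,\qquad g(i)=\lambda_p(i+r)\ \text{ if }p^{m+1}\nmid i+r .$$

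(a) If $w$ is calibrated, then $\lambda_p(r)=2$.

Now suppose that $\lambda_p(r)=2$.

(b) The letters $(-1,1)$, $(1,3)$, $(2,4)$ occur exactly at the positions congruent to $-p^m$, $p^m$, $2p^m$ modulo $p^{m+1}$, respectively. In particular, $w$ is calibrated if $|J|\ge p^{m+1}$.

(c) The gates are the intervals $[i-p^m,i+p^m]\subseteq J$ with $p^{m+1}\mid i$. The gate with centre $i$ has value $f(i)$.

(d) Suppose also that $f(i)=\lambda_p(i)$ whenever $p^{m+2}\nmid i$. Then $i$ is high if and only if $i\equiv p^{m+1}\pmod{p^{m+2}}$ and $[i-p^m,\,i+p^{m+1}+p^m]\subseteq J$.

*Proof.* Put $\rho=\lambda_p(r)$. If $p^m\nmid i$, then $\lambda_p(i+r)=\lambda_p(i)$, so the letter at $i$ has equal components. At $i=p^mj$ the letter is
$$\begin{cases}(f(i),\rho)&\text{if }j\equiv0\pmod p,\\ (-\rho,g(i))&\text{if }j\equiv-\rho\pmod p,\\ (j,j+\rho)&\text{otherwise.}\end{cases}$$

(a) Each of the three calibration letters has unequal components. Their first components are distinct, and so are their second components. Thus at most one of them arises from the first case, and at most one from the second. So one has the form $(j,j+\rho)$, which gives $\rho=2$.

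(b) No calibration letter has second component $2$ or first component $-2$. So they arise only from the third case, and they do so exactly for $j\equiv-1,1,2$.

(c) The description of the gates follows from (b). The only multiple of $p^m$ strictly inside a gate is its centre $i$, which carries $(f(i),2)$. So the value is $f(i)$, whether or not $f(i)=2$.

(d) By (c), a position $i$ is high exactly when $i=p^{m+1}j$ for some $j$, the stated interval lies in $J$, $f(i)=1$, and $f(i+p^{m+1})=2$. If $j\equiv1\pmod p$, both equalities hold. If $j\equiv0$, then $f(i+p^{m+1})=1$. In all other cases $f(i)\neq1$. ∎

### 4.2 The set $F$

Let $\Gamma=D_5\times D_7\times\Theta$. A word $u$ over $\Gamma$ has three tracks $u_5$, $u_7$, $u_\Theta$. For words $u,v$ of equal length, let $w_p=(u_p,v_p)$, a word over $D_p\times D_p$. Call $(u,v)$ *faulty* if at least one of the following holds.

**(F1)** For some $p$, the word $u_p$ is not admissible.

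**(F2)** For some $p$, the word $w_p$ is calibrated and its readout is not admissible.

**(F3)** Both $w_5$ and $w_7$ are calibrated, and there are positions $i,j$ such that $i$ is low in both words and either

- $j$ is high in $w_5$ and low in $w_7$, and $(u_\Theta(i),u_\Theta(j))\notin R_\to$; or
- $j$ is low in $w_5$ and high in $w_7$, and $(u_\Theta(i),u_\Theta(j))\notin R_\uparrow$.

Let $F$ be the set of pairs $(u,v)$ such that $(u,v)$ or $(v,u)$ is faulty. The empty pair is not in $F$.

All these conditions are expressible in monadic second-order logic on words. For example, the readout is admissible exactly when the gates can be labelled by residues modulo $p$, increasing by one from each gate to the next, so that every nonzero label equals the value of its gate. By the Büchi–Elgot–Trakhtenbrot theorem, $F$ is regular and an automaton for it is computable.

### 4.3 A tiling makes $F$ avoidable

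Given a tiling $\tau$, define
$$x(i)=\big(\lambda_5(i),\ \lambda_7(i),\ \tau(\nu_5(i),\nu_7(i))\big)\qquad(i\ge1).$$
We show that no ordered pair of factors $u=(x(i))_{i\in J}$ and $v=(x(i+r))_{i\in J}$ is faulty. It follows that $(x,x)$ avoids $F$.

Condition (F1) fails because $\lambda_p(i)\equiv i\pmod p$ whenever $p\nmid i$.

Suppose that $w_p$ is calibrated. Then $r\ne0$, and $\lambda_p(r)=2$ by Lemma 9(a). Since $\lambda_p(pj)=\lambda_p(j)$, Lemma 9(c) shows that the readout is a factor of $\lambda_p(1)\lambda_p(2)\cdots$. It is therefore admissible, and (F2) fails.

Suppose that both $w_5$ and $w_7$ are calibrated. By Lemma 9(b) and (d), the low positions of $w_p$ have $p$-adic valuation $\nu_p(r)$, and its high positions have valuation $\nu_p(r)+1$. So (F3) compares $\tau(\nu_5(r),\nu_7(r))$ with its right or upper neighbour, respectively. Since $\tau$ is a tiling, (F3) fails.

### 4.4 If $F$ is avoidable, a tiling exists

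Let $(x,y)$ be a pair of bi-infinite words avoiding $F$. Since $F$ is symmetric, $(y,x)$ also avoids $F$.

For $z:\mathbb Z\to D_p$ and $M\ge1$, call $\alpha$ an *$M$-origin* of $z$ if
$$z(\alpha+i)=\lambda_p(i)\quad\text{whenever }p^M\nmid i .$$
This property depends only on $\alpha\bmod p^M$. An $M$-origin is also an $M'$-origin for $1\le M'\le M$.

**Claim.** For each $p$ and each $M\ge1$, both $x_p$ and $y_p$ have an $M$-origin.

*Proof.* For $M=1$ the claim says that both words are admissible, which holds because (F1) never applies.

Suppose that $\alpha,\beta$ are $(m+1)$-origins of $x_p,y_p$, where $m\ge0$. Put
$$r=2p^m,\qquad f(i)=x_p(\alpha+i),\qquad g(i)=y_p(\beta+i+r).$$
Lemma 9 applies on every finite interval, and all long intervals give calibrated words. Since (F2) never applies, Lemma 9(c) shows that every finite factor of the word $j\mapsto f(p^{m+1}j)$ is admissible. So there is $t$ with
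$$f(p^{m+1}(t+j))\equiv j\pmod p\quad\text{whenever }p\nmid j .$$
The integer $\alpha+p^{m+1}t$ is still an $(m+1)$-origin of $x_p$, and this congruence makes it an $(m+2)$-origin. Exchanging $x$ and $y$ gives an $(m+2)$-origin of $y_p$. ∎

Fix $M$. By the claim and the Chinese remainder theorem, there are integers $\alpha,\beta$ that are $(M+2)$-origins of $x_p,y_p$, respectively, for both primes. For $m,n\ge0$ choose an integer $i_{m,n}$ with
$$i_{m,n}\equiv5^m\pmod{5^{m+1}},\qquad i_{m,n}\equiv7^n\pmod{7^{n+1}},$$
and put $\tau(m,n)=x_\Theta(\alpha+i_{m,n})$.

Let $m,n\le M$ and $r=2i_{m,n}$. Then $\nu_5(r)=m$, $\nu_7(r)=n$, and $\lambda_p(r)=2$ for both primes. Consider the factors
$$u=(x(\alpha+i))_{i\in J},\qquad v=(y(\beta+i+r))_{i\in J},$$
where $J$ is a sufficiently large interval centred at $0$. By Lemma 9, both $w_5$ and $w_7$ are calibrated, and

- $i_{m,n}$ is low in both;
- $i_{m+1,n}$ is high in $w_5$ and low in $w_7$;
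- $i_{m,n+1}$ is low in $w_5$ and high in $w_7$.

Since (F3) fails for $(u,v)$, both tiling constraints hold at $(m,n)$. So $\tau$ tiles the square $[0,M]^2$. As $M$ was arbitrary, a tiling exists. This proves Proposition 4. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** Given a tile system, compute $F$ by Proposition 4, and then $A,U_1,U_2$ by Proposition 3. Number the letters of $A$ by $0,1,2,\dots$, giving the bits $0$ and $1$ their own numbers. Let the morphisms $\eta_1$ and $\eta_2$ send letter number $j$ to $b^ja$ and $d^jc$, respectively. Then
$$\eta=\eta_1\times\eta_2:A^*\times A^*\to C_4$$
is an injective morphism. It sends $(0,0)$ to $(a,c)$ and $(1,1)$ to $(ba,dc)$. With $V_s=\eta_s(U_s)$, we have $T=\eta(T_F)$ and $\widehat T^*=T^*=\eta(T_F^*)$.

*Suppose that no tiling exists.* Then $F$ is unavoidable. By Proposition 3, each element of $T^*$ has a factorization with at most $K$ non-connected factors. The remaining factors form at most $K+1$ stretches. The product of each stretch lies in $V_1^*\times V_2^*\subseteq\widehat T^2$. Hence
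$$T^*=\widehat T^*=\bigcup_{j\le3K+2}\widehat T^{\,j}.$$
So $\widehat T$ has the finite power property, and $T^*$ is recognizable.

*Suppose that a tiling exists.* Then $F$ is avoidable. If $T^*$ were a finite union of Cartesian products, so would be $\eta^{-1}(T^*)=T_F^*$, contrary to Proposition 3. So $T^*$ is not recognizable. Finite unions of powers of $\widehat T$ are recognizable, so $\widehat T$ does not have the finite power property.

By Berger's theorem, both questions are $\Sigma^0_1$-hard.

Membership in $\Sigma^0_1$ holds for every recognizable set $T$ in every trace monoid, by a standard argument. Recognizable trace languages can be effectively enumerated, are effectively closed under Boolean operations and product, and have decidable equality [5]. The finite power property holds if and only if $T^{k+1}\subseteq T^0\cup\dots\cup T^k$ for some $k$. By induction on length, $T^*$ is the unique solution $R$ of
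$$R=\{1\}\cup(T\setminus\{1\})R,$$
where $1$ is the empty trace. So $T^*$ is recognizable if and only if some recognizable $R$ satisfies this decidable equation. ∎

**Proof of Corollary 2.** By Richomme's theorem [19], condition 1 implies conditions 2, 3 and 4.

If four letters induce a 4-cycle, they generate a copy of $C_4$. A subset of this copy has the same representing words in $C_4$ as in $\mathbb M(\Sigma,I)$. So it is recognizable in one monoid exactly when it is recognizable in the other, and its powers are the same in both. By Theorem 1, conditions 2, 3 and 4 then all fail. ∎
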